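# Optimal rate and quasi-optimality of the deep backward multistep scheme for FBSDEs with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the convergence theorem of Jakobsen and Mazid for their Deep BSDE scheme for nonlinear integro-PDEs. First, we prove the optimal time-discretisation rate $1/2$ for Lipschitz forward–backward SDEs with jumps, without the invertibility condition of Bouchard and Elie. This holds in the full $L^2(\nu)$ norm, for finite Lévy measures and for Lévy measures of every order $\alpha<2$. For arbitrary square-integrable Lévy measures the loss is less than a logarithm. Second, we prove that the scheme is quasi-optimal, which removes a factor $N$ from the known network error term. Third, when the coefficients are ReLU networks, we show that networks of size polynomial in the dimension attain this rate on each fixed time grid.

## 1. Known results and what is new

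Jakobsen and Mazid [JM] extend the deep backward multistep scheme of Germain, Pham and Warin [GPW] to forward–backward SDEs (FBSDEs) with jumps of infinite activity. For $N$ time steps of length at most $h$, their main result [JM, Theorem 4.5] bounds the squared error by

$$
C\Big((1+|x_0|^2)h+\mathcal R^2+\mathcal R_\gamma^2+\sum_{i<N}\varepsilon_i^Y+h\sum_{i<N}\varepsilon_i^V\Big).\tag{1}
$$

Here $\mathcal R^2$ is a projection error of the martingale integrands, for which no rate is proved, and $\mathcal R^2_\gamma$ is a quadrature error. The numbers $\varepsilon_i^Y,\varepsilon_i^V$ are network approximation errors for targets that depend on the networks already trained. The unweighted sum $\sum_i\varepsilon_i^Y$ also appears in [GPW].

The jump integrand $U$ is controlled only in a weighted $L^1$ norm in the jump variable. The $L^2(\nu)$ estimate in [JM, Remark 4.7] needs an extra hypothesis, and its constant blows up as the partition of the jump space is refined.

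The following is known about the rate in time.

* Without jumps, Zhang [Z] proved that the squared error is $O(h)$.
* For finite Lévy measures and Lipschitz coefficients, Bouchard and Elie [BE] proved $O(h^{1-\eta})$ for every $\eta>0$. They obtained $O(h)$ under a condition ensuring that $I+\nabla_x\beta$ is invertible, where $\beta$ is the jump coefficient. Their preprint also obtains it for coefficients with Lipschitz derivatives.
* Geiss and Steinicke [GS] treat functionals of the Lévy process itself. Aazizi [A] and Massing [M] treat pure-jump equations whose jump coefficient is linear in the jump variable.
* The recent analysis [GOP] still assumes the invertibility condition. Feng and Garry [FG] prove a posteriori bounds in $L^2(\nu)$ for infinite activity, but their $O(h)$ rate is conditional on path regularity.

We prove four results.

1. **Theorem 1** gives the rate $O(h)$ for Lipschitz coefficients, with no invertibility, smoothness or ellipticity. It allows infinite activity under a logarithmic moment condition.
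2. **Theorem 2** shows that the scheme is as accurate as the best networks in its class, up to a constant factor and $O(h)$. This improves the bound of [GPW] even without jumps.
3. **Theorem 3** improves (1) for the same algorithm under the same hypotheses. The sum $\sum_i\varepsilon_i^Y$ becomes a maximum, $\mathcal R_\gamma^2$ disappears, $\mathcal R^2$ is bounded explicitly, and $U$ is controlled in $L^2(\nu)$.
4. **Theorem 4** bounds the size of the networks needed. Bounds polynomial in both dimension and accuracy are known for linear integro-PDEs [GoS], for drivers independent of $(Z,U)$ [NNW], and for gradient-dependent heat equations [NN]. Ours is only quasi-polynomial in the accuracy, but it allows drivers depending on $(Z,U)$ and degenerate state-dependent noise.

## 2. Setting and results

Let $W$ be a $d$-dimensional Brownian motion. Let $\mu$ be an independent Poisson measure on $[0,T]\times E$ with intensity $dt\,\nu(de)$, where $E$ is a Borel subset of a Euclidean space and $\nu$ is $\sigma$-finite. Write $\tilde\mu$ for the compensated measure and $(\mathcal F_t)$ for the augmented natural filtration.

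Put $H=\mathbb R^d\oplus L^2(\nu)$. For a predictable $H$-valued process $V=(Z,U)$, write $\int V\,dM=\int Z\,dW+\iint U\,d\tilde\mu$. The symbol $|\cdot|$ denotes the Euclidean, Frobenius or $H$ norm. We set $\|\xi\|^2=\mathbb E|\xi|^2$ and $\operatorname{Var}\xi=\|\xi-\mathbb E\xi\|^2$.

We consider, with $\mathcal X_t\in\mathbb R^q$ and $Y_t\in\mathbb R$,

$$
\begin{aligned}
\mathcal X_t&=x_0+\int_0^tb(\mathcal X_s)\,ds+\int_0^t\sigma(\mathcal X_s)\,dW_s+\int_0^t\!\!\int_E\beta(\mathcal X_{s-},e)\,\tilde\mu(ds,de),\\
Y_t&=g(\mathcal X_T)+\int_t^Tf(s,\mathcal X_s,Y_s,V_s)\,ds-\int_t^TV_s\,dM_s .
\end{aligned}
$$

**Assumption (A).** The coefficients are Borel. There are $K\ge1$ and a Borel function $\rho:E\to(0,\infty)$ with $\int\rho^2d\nu\le K^2$ such that $b,\sigma,g$ are $K$-Lipschitz and

$$
\begin{aligned}
|\beta(x,e)-\beta(x',e)|&\le\rho(e)|x-x'|,\\
|f(t,x,y,w)-f(t',x',y',w')|&\le K\big(|t-t'|^{1/2}+|x-x'|+|y-y'|+|w-w'|\big).
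\end{aligned}
$$

A number $m\geq1$ bounds $|x_0|$, $|b(0)|$, $|\sigma(0)|$, $|g(0)|$, $|f(0,0,0,0)|$ and $\sup_e|\beta(0,e)|/\rho(e)$.

Fix a grid $0=t_0<\dots<t_N=T$. Put $I_i=(t_i,t_{i+1}]$, $h_i=t_{i+1}-t_i$, $h=\max h_i$ and $\mathbb E_i=\mathbb E[\,\cdot\,|\mathcal F_{t_i}]$. Unless stated otherwise, sums and maxima run over $0\le i<N$.

**Throughout, $C$ depends only on $K$ and $T$, and $h\le h_0$ for a sufficiently small $h_0=h_0(K,T)\le1$.** In particular, $C$ does not depend on $q$ or $d$.

The Euler chain is defined by $X_0=x_0$ and $X_{i+1}=X_i+\Delta_i(X_i)$, where

$$
\Delta_i(x)=h_ib(x)+\sigma(x)(W_{t_{i+1}}-W_{t_i})+\int_{I_i}\!\int_E\beta(x,e)\,\tilde\mu(dt,de).
$$

For sequences of functions $y_i:\mathbb R^q\to\mathbb R$ and $w_i:\mathbb R^q\to H$, define

$$
\operatorname{Err}(y,w)=\max_i\|Y_{t_i}-y_i(X_i)\|^2+\sum_i\int_{I_i}\|V_t-w_i(X_i)\|^2dt .
$$

For $w\in L^2(\mathcal F_{t_i};H)$ put $M_i(w)=\int_{I_i}w\,dM$. If $\xi\in L^2$ has the representation $\xi=\mathbb E\xi+\int_0^T\varphi\,dM$, put $P_i\xi=h_i^{-1}\mathbb E_i\int_{I_i}\varphi_t\,dt$. Then $M_i(P_i\xi)$ is the orthogonal projection of $\xi$ onto the range of $M_i$. Jensen's inequality gives

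$$
h_i\|P_i\xi\|^2\le\|\xi-\mathbb E_i\xi\|^2,\qquad \sum_ih_i\|P_i\xi\|^2\le\|\xi\|^2.\tag{2}
$$

### The rate in time

The explicit backward Euler scheme is $u_N=g$ and

$$
\begin{gathered}
\bar u_i(x)=\mathbb E\,u_{i+1}(x+\Delta_i(x)),\qquad v_i(x)=P_i\,u_{i+1}(x+\Delta_i(x)),\\
u_i(x)=\bar u_i(x)+h_if(t_i,x,\bar u_i(x),v_i(x)).
\end{gathered}
$$

Define $\bar V_i=h_i^{-1}\mathbb E_i\int_{I_i}V_t\,dt$ and

$$
\Lambda(h)=1+\int_E\rho^2\log^2\!\big(2+\min\{h^{-1},\rho^{-2}\}\big)\,d\nu .
$$

By dominated convergence, $\Lambda(h)=o(\log^2h)$ as $h\to0$. Moreover, $\Lambda$ is **bounded** if

$$
\int_{\{\rho<1\}}\rho^2\log^2\!\rho\;d\nu<\infty.\tag{3}
$$

Condition (3) holds whenever $\nu$ is finite. It also holds when $E\subset\mathbb R^q$, $\rho(e)$ is a multiple of $|e|$, and $\nu(de)\le c|e|^{-q-\alpha}de$ near $0$ with $\alpha<2$. This last bound is hypothesis (H3) of [JM].

**Theorem 1.** *Under (A),*

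$$
\sum_i\int_{I_i}\|V_t-\bar V_i\|^2dt\;\le\;\operatorname{Err}(u,v)\;\le\;Cm^2h\,\Lambda(h).
$$

The order $h$ is optimal. Take $q=d=1$, $x_0=1$, $\sigma(x)=g(x)=x$ and $b=\beta=f=0$. Then $Z=\mathcal X$, and $\|Z_t-\mathbb E_iZ_t\|^2=e^t-e^{t_i}\ge t-t_i$ on $I_i$. Hence every pair $(y,w)$ has $\operatorname{Err}(y,w)\ge T^2/(2N)$.

### The deep scheme

Let $Q$ be an orthogonal projection of $H$, possibly the identity. Let $\mathcal Y_i$ and $\mathcal W_i$ be arbitrary nonempty sets of Borel functions on $\mathbb R^q$, with values in $\mathbb R$ and $QH$ respectively, that are square-integrable for the law of $X_i$. Put

$$
\begin{aligned}
F_i(y,w)&=h_if(t_i,X_i,y(X_i),w(X_i))-M_i(w(X_i)),\\
\mathcal L_i(y,w)&=\Big\|g(X_N)+\sum_{i<l<N}F_l(\hat y_l,\hat w_l)+F_i(y,w)-y(X_i)\Big\|^2 .
\end{aligned}
$$

For $i=N-1,\dots,0$, the scheme chooses $(\hat y_i,\hat w_i)\in\mathcal Y_i\times\mathcal W_i$ minimising $\mathcal L_i$ to within $\delta_i\ge0$. Write $\hat Y_i=\hat y_i(X_i)$ and $\hat V_i=\hat w_i(X_i)$.

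The intermediate targets $(A_i,B_i)$ are defined by

$$
\begin{gathered}
S_i=g(X_N)+\sum_{i<l<N}h_lf(t_l,X_l,\hat Y_l,\hat V_l),\\
B_i=QP_iS_i,\qquad A_i=\mathbb E_iS_i+h_if(t_i,X_i,A_i,B_i).
\end{gathered}
$$

The last equation has a unique solution because $Kh<1$. Set

$$
\begin{gathered}
\varepsilon_i^Y=\inf_{y\in\mathcal Y_i}\|y(X_i)-A_i\|^2,\qquad
\varepsilon_i^V=\inf_{w\in\mathcal W_i}\|w(X_i)-B_i\|^2,\\
r_i=\int_{I_i}\|V_t-Q\bar V_i\|^2dt,\qquad\mathcal R^2=\sum_ir_i .
\end{gathered}
$$

Let $\operatorname{Err}^*$ be the infimum of $\operatorname{Err}(y,w)$ over all sequences with $(y_i,w_i)\in\mathcal Y_i\times\mathcal W_i$. It does not depend on the training.

**Theorem 2.** *Under (A),*

$$
\operatorname{Err}^*\le\operatorname{Err}(\hat y,\hat w)\le C\Big(\operatorname{Err}^*+m^2h+\sum_i\delta_i\Big),\tag{4}
$$

$$
\operatorname{Err}(\hat y,\hat w)\le C\Big(m^2h+\mathcal R^2+\max_i\varepsilon_i^Y+\sum_ih_i\varepsilon_i^V+\sum_i\delta_i\Big).\tag{5}
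$$

### The Jakobsen–Mazid algorithm

Hypotheses (H1)–(H2) of [JM] give an instance of (A) in which $\rho(e)$ is a multiple of $|e|$. Their driver depends on $U$ through $\int U\gamma\,d\nu$, where $0\le\gamma(e)\le C_\gamma(1\wedge|e|)$. They also assume $|\beta(x,e)|\le K(1+|x|)(1\wedge|e|)$, and that $D_e\beta(x,0)$ and $D_e\gamma(0)$ exist and are bounded.

Jumps with $|e|\le\epsilon$ are dropped ($\zeta=0$) or replaced by an additional Brownian motion ($\zeta=1$), whose backward integrand is $L^\epsilon$. The set $\{|e|>\epsilon\}$ is divided into cells $K_j\ni e_j$. On $K_j$, the integrand $U^\epsilon$ is approximated by a network evaluated at $(x,e_j)$. Put

$$
\chi^2=\max_i\;\mathbb E\sum_j\int_{K_j}|\beta(X_i,e)-\beta(X_i,e_j)|^2\,\nu(de).
$$

**Theorem 3.** *Assume (H1)–(H2) of [JM]. Let $\operatorname{Err}$ be the error of their Algorithm 1 relative to $(Y^\epsilon,Z^\epsilon,\zeta L^\epsilon,U^\epsilon)$, with $U^\epsilon$ measured in $L^2(\nu)$. Then, with the same quantities as in (1),*

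$$
\operatorname{Err}\le C\Big(m^2h+\mathcal R^2+\max_i\varepsilon_i^Y+\sum_ih_i\varepsilon_i^V\Big),
\qquad
\mathcal R^2\le C\big(m^2h\Lambda(h)+\chi^2\big).
$$

*The quantities $C$, $h_0$, $m$ and $\Lambda$ do not depend on $\epsilon$, $\zeta$, the cells or the networks. Under (H3), $\Lambda$ is bounded.*

### Network size

A *network* is an acyclic circuit of affine and ReLU gates, and its *size* is the number of gates and wires. A network of size $s$ can be written as a layered one of width and depth $O(s)$.

**Theorem 4.** *Assume (A), $E\subset\mathbb R^q$, $|\beta(x,e)|\le K(m+|x|)$, and a uniform grid with $N\ge2$. Suppose that $f(t,x,y,w)=\bar f(t,x,y,Jw)$, where $Jw=(\langle w,\phi_k\rangle)_{k\le p}$ and the $\phi_k\in H$ are orthonormal. Let $S$ be a finite number with $S\ge q+d+p+N+\nu(E)$. Suppose that $g$, $\sigma$, $\beta$, $b-\int\beta(\cdot,e)\nu(de)$ and all $\bar f(t_i,\cdot)$ are networks of size at most $S$.*

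*Then there are networks $y_i(x)$, $z_i(x)$, $\mathcal U_i(x,e)$ of size at most $S^{C\log N}$ such that*

$$
\operatorname{Err}\big(y,(z,\mathcal U)\big)\le Cm^2h\Lambda(h).
$$

By (4), the scheme with $Q=I$ and $\sum\delta_i\le m^2h$ attains the same bound for any classes containing these networks.

We do not know whether (3) is necessary for the rate $O(h)$. We make no claim about the cost of training: optimisation and sampling errors enter only through the $\delta_i$.

## 3. Standard facts

Itô's isometry, Doob's inequality and Gronwall's lemma give, for $j\le i\le N$,

$$
\mathbb E\max_{i\le N}|X_i|^2\le Cm^2,\qquad \|X_i-X_j\|^2\le Cm^2(t_i-t_j).\tag{6}
$$

They also give $\|\mathcal X_t-X_i\|^2\le Cm^2h$ whenever $|t-t_i|\le h$. If $X',X''$ are Euler chains started at step $j$ from values in $L^2(\mathcal F_{t_j})$, and $\xi=X'_j-X''_j$, then

$$
\|X_i'-X_i''-\xi\|^2\le C(t_i-t_j)\|\xi\|^2.\tag{7}
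$$

The backward equation has a unique solution, and $\sup_t\|Y_t\|^2+\int_0^T\|V_t\|^2dt\le Cm^2$. If $d\tilde Y=-\tilde f\,dt+\tilde V\,dM$ with adapted square-integrable data, then

$$
\sup_t\|Y_t-\tilde Y_t\|^2+\int_0^T\!\|V_t-\tilde V_t\|^2dt
\le C\Big(\|Y_T-\tilde Y_T\|^2+\int_0^T\!\|f(t,\mathcal X_t,\tilde Y_t,\tilde V_t)-\tilde f_t\|^2dt\Big).\tag{8}
$$

See [BBP, Section 2].

We also use the Wiener–Poisson chaos expansion [Nu, LP, SUV]. Index the noise in $I_i$ by $\mathbb T=I_i\times(\{1,\dots,d\}\sqcup E)$, with measure $dz=dt\otimes(\text{counting}+\nu)$.

* Every square-integrable functional of this noise is an orthogonal sum $F=\sum_n\mathcal I_n(\varphi_n)$, with symmetric kernels and $\|\mathcal I_n(\varphi_n)\|^2=n!\int\varphi_n^2$.
* Conditioning on the noise in $A\subset\mathbb T$ multiplies $\varphi_n$ by $1_{A^n}$.
* Let $\mathsf D_zF$ be the Malliavin derivative at Brownian points $z$, and the effect of adding one jump at Poisson points $z$. If it exists and is square-integrable, then $\mathsf D_zF=\sum_nn\,\mathcal I_{n-1}(\varphi_n(z,\cdot))$ for almost every $z$.

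Finally, for Borel $\psi$ of linear growth, the Mecke formula shows that the $L^2(\nu)$ component of $P_i\psi(x+\Delta_i(x))$ is

$$
e\mapsto\mathbb E\big[\psi(x+\Delta_i(x)+\beta(x,e))-\psi(x+\Delta_i(x))\big].\tag{9}
$$

## 4. Proof of Theorem 1

The usual approach proves path regularity first and deduces convergence. We instead bound the residuals

$$
R_i=u_{i+1}(X_{i+1})-\bar u_i(X_i)-M_i(v_i(X_i))
$$

of the discrete scheme directly. The key estimate is

$$
\sum_i\|R_i\|^2\le Cm^2h\Lambda(h).\tag{10}
$$

We then conclude by an a posteriori argument in the spirit of [BS].

### 4.1 Stability and smoothing

**Lemma 1.** *Let $X',X''$ be as in (7), and put $\eta_i=u_i(X'_i)-u_i(X''_i)$. Then*

$$
\|\eta_j\|^2+\sum_{i\ge j}\|\eta_{i+1}-\mathbb E_i\eta_{i+1}\|^2\le C\|X'_j-X_j''\|^2 .
$$

*In particular, all $u_i$ are $L$-Lipschitz with $L=L(K,T)$. Moreover,*

$$
|u_i(x)|+|\bar u_i(x)|+|v_i(x)|\le C(m+|x|).\tag{11}
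$$

*Proof.* By backward induction each $u_i$ has linear growth, so all the variables are in $L^2$. Put $c_i=\|\eta_{i+1}-\mathbb E_i\eta_{i+1}\|$ and $\xi=X_j'-X_j''$. Since $v_i(X_i')-v_i(X_i'')=P_i\eta_{i+1}$, estimates (2) and (7) give

$$
\|\eta_i\|\le(1+Kh_i)\|\mathbb E_i\eta_{i+1}\|+K\sqrt{h_i}\,c_i+Ch_i\|\xi\| .
$$

Square this using $(a+a')^2\le(1+\tau)a^2+(1+\tau^{-1})a'^2$ with $\tau=8K^2h_i\le1$. The result is

$$
\|\eta_i\|^2\le(1+Ch_i)\|\mathbb E_i\eta_{i+1}\|^2+\tfrac12c_i^2+Ch_i\|\xi\|^2 .
$$

Since $\|\mathbb E_i\eta_{i+1}\|^2=\|\eta_{i+1}\|^2-c_i^2$, we obtain

$$
\|\eta_i\|^2+\tfrac12c_i^2\le(1+Ch_i)\|\eta_{i+1}\|^2+Ch_i\|\xi\|^2.
$$

As $\|\eta_N\|\le C\|\xi\|$, Gronwall's lemma and summation prove the first claim. Deterministic starting points give the Lipschitz bound.

By (2), $h_i|v_i(x)|^2\le L^2\operatorname{Var}\Delta_i(x)\le Ch_i(m+|x|)^2$. Therefore

$$
\|u_i(X_i)\|\le(1+Kh_i)\|u_{i+1}(X_{i+1})\|+Cmh_i,
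$$

so $\|u_i(X_i)\|\le Cm$. Together with (6) and the Lipschitz bound, this gives (11). ∎

**Reduction to smooth data.** It suffices to prove (10) when $b,\sigma,g,\beta(\cdot,e)$ and $f(t,\cdot)$ are $C^1$.

To see this, mollify $b,\sigma,g,\beta$ in $x$ at scale $1/n$. Compose $f$ in its last variable with finite-rank orthogonal projections increasing to the identity, and mollify it in the resulting finitely many variables $(x,y,w)$. Assumption (A) holds for the new data with the same $K$ and $\rho$, and with $m+C/n$ in place of $m$.

On the fixed grid, forward induction gives $X_i^{(n)}\to X_i$ in $L^2$. Backward induction and the uniform Lipschitz bound give $u_i^{(n)}\to u_i$ pointwise. Hence $u_{i+1}^{(n)}(X_{i+1}^{(n)})\to u_{i+1}(X_{i+1})$ in $L^2$. The residual is a fixed orthogonal projection of this variable, so $R_i^{(n)}\to R_i$ in $L^2$.

We assume $C^1$ data in §§4.2–4.4. By dominated convergence and backward induction, $x\mapsto u_{i+1}(x+\Delta_i(x))$ is then $C^1$ as a map into $L^2$, and each $u_i$ is $C^1$.

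### 4.2 Ordering the noise by jump size

Put $p_i=\nabla u_i(X_i)$ and $s_i=\mathbb E_i|p_{i+1}-\mathbb E_ip_{i+1}|^2$. For $e\in E$, let $\mathcal G_i^e$ be generated by the restriction of $\mu$ to $I_i\times\{\rho\ge\rho(e)\}$. Define

$$
\begin{aligned}
G_i(e)&=u_{i+1}(X_{i+1}+\beta(X_i,e))-u_{i+1}(X_{i+1}),\\
\Pi_i^e\xi&=\mathbb E[\xi\,|\,\mathcal F_{t_i}\vee\mathcal G_i^e]-\mathbb E_i\xi .
\end{aligned}
$$

**Lemma 2.** *We have*

$$
\|R_i\|^2\le h_i\,\mathbb E\big[|\sigma(X_i)|^2s_i\big]+h_i\int_E\|\Pi_i^eG_i(e)\|^2\,\nu(de).
$$

*Proof.* The noise in $I_i$ is independent of $\mathcal F_{t_i}$, so we may condition on $X_i=x$. Write $F=u_{i+1}(x+\Delta_i(x))=\sum_n\mathcal I_n(\varphi_n)$. Its Brownian derivative is $\sigma(x)^\top p_{i+1}$, and its Poisson derivative at $(t,e)$ is $G_i(e)$. Both are square-integrable.

Neither derivative depends on $t$, so $\varphi_1(z)=\mathbb E\,\mathsf D_zF$ does not depend on $t$. Thus $\mathcal I_1(\varphi_1)=M_i(v_i(x))$, and

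$$
\|R_i\|^2=\sum_{n\ge2}n!\int\varphi_n^2 .
$$

Give Brownian points size $0$, and give $(t,e)$ size $\rho(e)$. Let $\mathbb T_z$ be the set of points whose size is at least that of $z$. Every $n$-tuple has a coordinate of minimal size, so symmetry gives

$$
\int_{\mathbb T^n}\varphi_n^2\le n\int_{\mathbb T}\int_{\mathbb T_z^{\,n-1}}\varphi_n(z,\cdot)^2\,dz .
$$

Consequently,

$$
\|R_i\|^2\le\int_{\mathbb T}\sum_{n\ge2}n^2(n-1)!\int_{\mathbb T_z^{\,n-1}}\varphi_n(z,\cdot)^2\,dz
=\int_{\mathbb T}\operatorname{Var}\mathbb E[\mathsf D_zF\,|\,\text{noise in }\mathbb T_z]\,dz .
$$

The Brownian points contribute at most $h_i|\sigma(x)|^2\operatorname{Var}p_{i+1}$. The Poisson points contribute the second term of the lemma. Now integrate over the law of $X_i$. ∎

### 4.3 The Brownian term

The next argument is a discrete version of the energy estimate for the adjoint equation of stochastic control [TL]. It does not require inverting the derivative of the flow.

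**Lemma 3.** $\displaystyle\sum_i\mathbb E\big[|\sigma(X_i)|^2s_i\big]\le Cm^2.$

*Proof.* Fix $i$, $x$ and a unit vector $a$. Put

$$
p=\nabla u_{i+1}(x+\Delta_i(x)),\qquad s=\operatorname{Var}p,\qquad \xi=\langle p,\,a+\partial_a\Delta_i(x)\rangle .
$$

Then $\partial_a\bar u_i(x)=\mathbb E\xi$ and $\partial_av_i(x)=P_i\xi$. We have $|p|\le L$, $|\mathbb E\,\partial_a\Delta_i(x)|\le Kh_i$ and $\|\partial_a\Delta_i(x)\|\le C\sqrt{h_i}$. Cauchy–Schwarz and (2) therefore give

$$
|\mathbb E\xi-\langle\mathbb Ep,a\rangle|\le C\big(h_i+\sqrt{h_is}\big),\qquad
\sqrt{h_i}\,|P_i\xi|\le\sqrt s+C\sqrt{h_i}.
$$

The definition of $u_i$ gives $|\partial_au_i(x)-\mathbb E\xi|\le Kh_i(1+|\mathbb E\xi|+|P_i\xi|)$, and $|\mathbb E\xi|\le C$. Taking the supremum over $a$, we find

$$
|\nabla u_i(x)-\mathbb Ep|\le C\big(h_i+\sqrt{h_is}\big).
$$

Both $\nabla u_i(x)$ and $\mathbb Ep$ have length at most $L$. Hence

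$$
s=\mathbb E|p|^2-|\mathbb Ep|^2\le\mathbb E|p|^2-|\nabla u_i(x)|^2+Ch_i+\tfrac12s .
$$

At $x=X_i$ this says that $s_i\le2(\mathbb E_i|p_{i+1}|^2-|p_i|^2)+Ch_i$. Telescoping gives $\mathbb E_j\sum_{i\ge j}s_i\le C$ for every $j$.

Put $\Gamma_j=\max_{l\le j}|\sigma(X_l)|^2$ and $\Gamma_{-1}=0$. By (6),

$$
\mathbb E\sum_i\Gamma_is_i=\mathbb E\sum_j(\Gamma_j-\Gamma_{j-1})\,\mathbb E_j\sum_{i\ge j}s_i\le C\,\mathbb E\Gamma_{N-1}\le Cm^2.\qquad∎
$$

### 4.4 The jump term

We move the time at which the extra jump is inserted along a dyadic chain, as in the proof of the Rademacher–Menshov inequality. Lemma 2 conditions only on larger jumps, which lets us stop the chain at time scale $\rho(e)^2$.

**Lemma 4.** *For every $e\in E$, writing $\rho=\rho(e)$,*

$$
\sum_ih_i\|\Pi_i^eG_i(e)\|^2\le Cm^2h\,\rho^2\log^2\!\big(2+\min\{h^{-1},\rho^{-2}\}\big).
$$

*Proof.* Fix $e$ and drop it from the notation. For sequences $\xi=(\xi_i)$, define a seminorm by $[\xi]^2=\sum_ih_i\|\Pi_i\xi_i\|^2$. Note that $\|\Pi_i\xi_i\|\le\|\xi_i-\mathbb E_i\xi_i\|$.

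Let $X^j$ be the Euler chain started at step $j$ from $X^j_j=X_j+\beta(X_j,e)$. For $i\ge j$,

$$
X_i^j-X_i^i=\big(X_i^j-X_i-\beta(X_j,e)\big)+\big(\beta(X_j,e)-\beta(X_i,e)\big).
$$

Since $\|\beta(X_j,e)\|\le Cm\rho$, estimates (6) and (7) give

$$
\|X_i^j-X_i\|^2\le Cm^2\rho^2,\qquad\|X_i^j-X_i^i\|^2\le Cm^2\rho^2(t_i-t_j).\tag{12}
$$

Let $k$ be the least nonnegative integer with $2^k\ge\min\{h^{-1},\rho^{-2}\}$. For $0\le l\le k$, divide $[0,T)$ into $2^l$ equal half-open intervals. Let $j_l(i)$ be the smallest index $j$ such that $t_j$ lies in the same interval as $t_i$. In particular, $j_0(i)=0$. Put

$$
\begin{aligned}
G_i^{(l)}&=u_{i+1}\big(X_{i+1}^{j_l(i)}\big)-u_{i+1}(X_{i+1}),\\
\tilde G_i&=u_{i+1}\big(X_i^{j_k(i)}+\Delta_i(X_i)\big)-u_{i+1}(X_{i+1}).
\end{aligned}
$$

Then

$$
G=G^{(0)}+\sum_{l=1}^k\big(G^{(l)}-G^{(l-1)}\big)+\big(\tilde G-G^{(k)}\big)+\big(G-\tilde G\big).
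$$

We show that each of these $k+3$ terms has squared seminorm at most $Cm^2\rho^2h$. The triangle inequality then proves the lemma.

*The term $G^{(0)}$.* Apply Lemma 1 to the chains $X^0$ and $X$.

*The term $G^{(l)}-G^{(l-1)}$.* Fix an interval of level $l$ that contains grid points. For $t_i$ in this interval, the indices $j=j_l(i)$ and $j'=j_{l-1}(i)$ are constant, and $0\le t_j-t_{j'}\le2T2^{-l}$. Apply Lemma 1 to $X^j$ and $X^{j'}$ from step $j$. By (12), the interval contributes at most

$$
Ch\|X_j^j-X_j^{j'}\|^2\le Cm^2\rho^2h\,2^{-l}.
$$

There are at most $2^l$ such intervals.

*The term $\tilde G-G^{(k)}$.* With $j=j_k(i)$, estimate (12) gives

$$
\|\tilde G_i-G_i^{(k)}\|^2\le L^2\|\Delta_i(X_i)-\Delta_i(X_i^j)\|^2\le Cm^2\rho^2h_i.
$$

Multiply by $h_i$ and sum.

*The term $G-\tilde G$.* We have $|G_i-\tilde G_i|\le a_i$, where $a_i=L|X_i^i-X_i^{j_k(i)}|$ is $\mathcal F_{t_i}$-measurable. By (12), $\|a_i\|^2\le Cm^2\rho^22^{-k}$.

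Let $O_i$ be the event that a jump of size at least $\rho$ occurs in $I_i$. It is independent of $\mathcal F_{t_i}$. By Chebyshev's inequality such jumps have intensity at most $K^2\rho^{-2}$, so

$$
\mathbb P(O_i)\le\min\{1,hK^2\rho^{-2}\}\le K^2h2^k .
$$

The variable $\mathbb E[G_i-\tilde G_i\,|\,\mathcal F_{t_i}\vee\mathcal G_i]$ is bounded by $a_i$. Outside $O_i$ it agrees with an $\mathcal F_{t_i}$-measurable variable that is also bounded by $a_i$. Since $\mathbb E_i$ is an orthogonal projection,

$$
\|\Pi_i(G_i-\tilde G_i)\|^2\le4\,\mathbb P(O_i)\|a_i\|^2\le Cm^2\rho^2h .
$$

Multiply by $h_i$ and sum. ∎

Integrating Lemma 4 against $\nu$ and using Lemmas 2 and 3 proves (10).

### 4.5 Conclusion

On $I_i$, put $\tilde V_t=v_i(X_i)$ and $\tilde f_t=f(t_i,X_i,\bar u_i(X_i),v_i(X_i))$. By (11), $\|\tilde V_t\|+\|\tilde f_t\|\le Cm$. Define

$$
\tilde Y_t=u_0(x_0)-\int_0^t\tilde f_s\,ds+\int_0^t\tilde V_s\,dM_s.
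$$

Then $\tilde Y_{t_i}=u_i(X_i)-\sum_{l<i}R_l$ for $i\le N$. The $R_l$ are martingale differences, so (10) gives $\|\tilde Y_{t_i}-u_i(X_i)\|^2\le Cm^2h\Lambda(h)$.

The same bound follows for $\|\tilde Y_t-\bar u_i(X_i)\|^2$ when $t\in I_i$, and for $\|\tilde Y_T-Y_T\|^2$. By (A), the right side of (8) is therefore at most $Cm^2h\Lambda(h)$. This bounds $\operatorname{Err}(u,v)$.

The first inequality of Theorem 1 holds because $\bar V_i$ is the best $\mathcal F_{t_i}$-measurable, time-constant approximation of $V$ on $I_i$. ∎

## 5. Proof of Theorem 2

We need a weighted estimate of the type used for multistep schemes in [BD] and, with linear regression, in [GT].

**Lemma 5.** *Let $d_1,\dots,d_N\in L^2$ and $D_i=\sum_{l=i+1}^Nd_l$. For $\lambda\ge1$, put $\omega_i=\int_{I_i}e^{\lambda t}dt$. Then*

$$
\sum_i\omega_i\big(\|D_i\|^2+\|P_iD_i\|^2\big)\le(1+T)\Big(2e^{\lambda T}\|d_N\|^2+\frac8\lambda\sum_{0<l<N}\omega_l\|d_l/h_l\|^2\Big).
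$$

*Proof.* By Minkowski's inequality and (2),

$$
\Big(\sum_{i\ge j}h_i\|P_iD_i\|^2\Big)^{1/2}\le\sum_{l=j+1}^N\Big(\sum_{i<l}h_i\|P_id_l\|^2\Big)^{1/2}\le\sum_{l=j+1}^N\|d_l\|.
$$

The last sum also bounds $\|D_i\|$ for $i\ge j$.

Let $\psi=\|D_i\|^2+\|P_iD_i\|^2$ on $I_i$, and let $\varphi=\|d_l\|/h_l$ on $I_l$ for $0<l<N$. Extend both by zero. Then, for all $s\le T$,

$$
\int_s^T\psi\le2(1+T)\Big(\|d_N\|^2+\Big(\int_s^T\varphi\Big)^2\Big).
$$

Multiply by $\lambda e^{\lambda s}$ and integrate over $(-\infty,T]$. The left side becomes $\int e^{\lambda t}\psi\,dt$. On the right, Young's convolution inequality gives $\int e^{\lambda s}(\int_s^T\varphi)^2ds\le4\lambda^{-2}\int e^{\lambda t}\varphi^2dt$. ∎

**Step 1: one minimisation.** We identify $y,w$ with their values at $X_i$. Put

$$
\ell(y,w)=\mathbb E_iS_i+h_if(t_i,X_i,y,w)-y .
$$

Both $\mathbb E_i$ and $P_i$ annihilate $M_l(\hat V_l)$ for $l>i$, and $Qw=w$. Orthogonality therefore gives

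$$
\mathcal L_i(y,w)=\|\ell(y,w)\|^2+h_i\|w-B_i\|^2+\text{a term independent of }(y,w).
$$

Moreover, $|\ell(y,w)-(A_i-y)|\le Kh_i(|y-A_i|+|w-B_i|)$.

Write $\hat\ell=\ell(\hat Y_i,\hat V_i)$ and $\hat c=\|\hat V_i-B_i\|$. Comparison with arbitrary $(y,w)$ gives

$$
\|\hat\ell\|^2+h_i\hat c^2\le C(\varepsilon_i^Y+h_i\varepsilon_i^V)+\delta_i .
$$

Hence

$$
\|\hat\ell\|^2+\|\hat Y_i-A_i\|^2\le C\big(\varepsilon_i^Y+h_i\varepsilon_i^V+\delta_i\big).\tag{13}
$$

This comparison bounds $\hat c^2$ only in terms of $\varepsilon_i^Y/h_i$, which causes the loss of a factor $N$ in (1). To avoid it, we compare a second time, with $(\hat y_i,w)$. Writing $c=\|w-B_i\|$, we get

$$
\|\hat\ell\|^2+h_i\hat c^2\le\big(\|\hat\ell\|+Kh_i(c+\hat c)\big)^2+h_ic^2+\delta_i .
$$

The term $\|\hat\ell\|^2$ cancels. Use $K^2h_i\le\frac18$ and $2K\|\hat\ell\|(c+\hat c)\le8K^2\|\hat\ell\|^2+\frac18(c+\hat c)^2$ to obtain

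$$
\hat c^2\le3c^2+16K^2\|\hat\ell\|^2+2\delta_i/h_i .
$$

Taking the infimum over $w$ and using (13), we conclude that

$$
h_i\|\hat V_i-B_i\|^2\le C\big(h_i\varepsilon_i^Y+h_i\varepsilon_i^V+\delta_i\big).\tag{14}
$$

**Step 2: the targets and the true solution.** Put $f_t=f(t,\mathcal X_t,Y_t,V_t)$ and

$$
\kappa_i=\int_{I_i}\big(h+\|\mathcal X_t-X_i\|^2+\|Y_t-Y_{t_i}\|^2+h\|f_t\|^2\big)\,dt .
$$

On $I_i$ we have $\|Y_t-Y_{t_i}\|^2\le2\int_{I_i}(h\|f_s\|^2+\|V_s\|^2)\,ds$. Thus $\sum_i\kappa_i\le Cm^2h$.

For $\mathcal F_{t_i}$-measurable $(y,w)$, define

$$
\mathcal E_i(y,w)=h_i\|Y_{t_i}-y\|^2+\int_{I_i}\|V_t-w\|^2dt.
$$

By (A),

$$
\Big\|h_if(t_i,X_i,y,w)-\int_{I_i}f_t\,dt\Big\|^2\le Ch_i\big(\mathcal E_i(y,w)+\kappa_i\big).\tag{15}
$$

Take $d_l=h_lf(t_l,X_l,\hat Y_l,\hat V_l)-\int_{I_l}f_t\,dt$ for $l<N$, and $d_N=g(X_N)-g(\mathcal X_T)$. With $D_i$ as in Lemma 5, the backward equation gives

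$$
S_i=D_i+Y_{t_i}-\int_{I_i}f_t\,dt+\int_{t_i}^TV\,dM.
$$

Applying $QP_i$ gives $B_i=Q\bar V_i+QP_i\big(D_i-\int_{I_i}f_t\,dt\big)$. By (2),

$$
\int_{I_i}\|V_t-B_i\|^2dt\le3\big(r_i+\kappa_i+h_i\|P_iD_i\|^2\big).\tag{16}
$$

Applying $\mathbb E_i$ instead, and using (15), gives

$$
\|A_i-Y_{t_i}\|^2\le2\|D_i\|^2+Ch_i\big(\mathcal E_i(A_i,B_i)+\kappa_i\big).
$$

For small $h$ we absorb the term $Ch_i^2\|A_i-Y_{t_i}\|^2$. Then (16) and (2) yield

$$
\|A_i-Y_{t_i}\|^2\le C\big(\|D_i\|^2+r_i+\kappa_i\big).\tag{17}
$$

**Step 3: summation.** Put

$$
\hat{\mathcal E}_i=\mathcal E_i(\hat Y_i,\hat V_i),\qquad \tau_i=\kappa_i+h_i\big(\|D_i\|^2+\|P_iD_i\|^2\big).
$$

By (16) and (17), $\mathcal E_i(A_i,B_i)\le C(r_i+\tau_i)$.

To prove (5), let $a_i=r_i+h_i\varepsilon_i^Y+h_i\varepsilon_i^V$. To prove (4), fix any admissible sequence $(y_i,w_i)$ and let $a_i=\mathcal E_i(y_i,w_i)$. In the second case, $r_i\le a_i$ by the projection property of $Q\bar V_i$, and

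$$
h_i\varepsilon_i^Y+h_i\varepsilon_i^V\le2a_i+2\mathcal E_i(A_i,B_i).
$$

In both cases, (13) and (14) give

$$
\hat{\mathcal E}_i+h_i\varepsilon_i^V\le C(a_i+\delta_i+\tau_i).\tag{18}
$$

Let $\Theta=m^2h+\sum_i(a_i+\delta_i)$. We have $\|d_N\|^2\le Cm^2h$, and (15) gives $\|d_l\|^2\le Ch_l(\hat{\mathcal E}_l+\kappa_l)$ for $l<N$. Multiply (18) by $\omega_i/h_i\in[1,e^{\lambda T}]$, sum, and apply Lemma 5:

$$
\sum_i\frac{\omega_i}{h_i}\hat{\mathcal E}_i\le Ce^{\lambda T}\Theta+\frac C\lambda\sum_i\frac{\omega_i}{h_i}\hat{\mathcal E}_i .
$$

Here $C$ does not depend on $\lambda$. Choosing $\lambda=\lambda(K,T)$ large gives $\sum_i\hat{\mathcal E}_i\le C\Theta$, which bounds the error in $V$.

By Cauchy–Schwarz, it follows that $\|D_i\|^2\le C\Theta$, and then $\tau_i\le C\Theta$ by (2). Now (17) and (18) give $\|A_i-Y_{t_i}\|^2+h_i\varepsilon_i^V\le C\Theta$. By (13),

$$
\|\hat Y_i-Y_{t_i}\|^2\le C(\varepsilon_i^Y+\Theta).
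$$

This proves (5). For (4), use $\varepsilon_i^Y\le2\|y_i(X_i)-Y_{t_i}\|^2+C\Theta$ and $\sum_ia_i\le(1+T)\operatorname{Err}(y,w)$, and take the infimum over $(y,w)$. The lower bound in (4) holds by definition. ∎

## 6. Proof of Theorem 3

Put $\Sigma_\epsilon=\int_{|e|\le\epsilon}ee^\top\nu(de)$. The approximating FBSDE of [JM] has jump space $\{|e|>\epsilon\}$, diffusion matrix $(\sigma,\ \zeta D_e\beta(\cdot,0)\Sigma_\epsilon^{1/2})$, and driver

$$
f\Big(t,x,y,z,\int_{|e|>\epsilon}U\gamma\,d\nu+\zeta D_e\gamma(0)\Sigma_\epsilon^{1/2}l\Big).
$$

The additional Brownian coordinates are omitted if $\zeta=0$.

We check (A) uniformly in $\epsilon$. Hypothesis (H1) gives $|\beta(x,e)-\beta(x',e)|\le K|e||x-x'|$. Differentiating at $e=0$ shows that $B=D_e\beta(x,0)-D_e\beta(x',0)$ satisfies $|Be|\le K|e||x-x'|$. Hence

$$
|B\Sigma_\epsilon^{1/2}|^2=\int_{|e|\le\epsilon}|Be|^2\nu(de)\le K^2|x-x'|^2\int|e|^2\nu(de).
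$$

The same computation bounds $D_e\beta(0,0)\Sigma_\epsilon^{1/2}$ and $D_e\gamma(0)\Sigma_\epsilon^{1/2}$. Since $\gamma\in L^2(\nu)$, the driver is uniformly Lipschitz in $(z,l,U)\in H$. Thus (A) holds with constants independent of $\epsilon$ and $\zeta$. Truncating $\nu$ only decreases $\Lambda$.

Let $Q$ leave the Brownian coordinates unchanged and average $U$ over each cell. Let $\mathcal Y_i$ and $\mathcal W_i$ be the network classes of [JM], with the jump network regarded as the step function $\sum_j\mathcal U(x,e_j)1_{K_j}$. As is implicit in their loss, only square-integrable members are admitted.

The quadrature weight $\gamma_j$ of [JM] is the $\nu$-average of $\gamma$ over $K_j$. For every step function $U$, therefore,

$$
\sum_jU(e_j)\gamma_j\nu(K_j)=\int_{|e|>\epsilon} U\gamma\,d\nu .
$$

So the quadrature is exact, and their loss is exactly $\mathcal L_i$. Their intermediate scheme is $(A_i,B_i)$. In their notation,

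$$
\begin{gathered}
\varepsilon_i^Y=\epsilon_i^{\mathcal N,v},\qquad
\varepsilon_i^V=\epsilon_i^{\mathcal N,z}+\zeta\epsilon_i^{\mathcal N,l}+\epsilon_i^{\mathcal N,\rho},\\
\mathcal R^2=\mathcal R^2_{Z^\epsilon}+\zeta\mathcal R^2_{L^\epsilon}+\mathcal R^2_{U^\epsilon}.
\end{gathered}
$$

The first estimate of Theorem 3 is now (5) with $\delta_i=0$.

By (9) and Lemma 1, the values of the jump component of $v_i(x)$ at $e$ and at $e_j$ differ by at most $L|\beta(x,e)-\beta(x,e_j)|$. Thus $\|(I-Q)v_i(X_i)\|\le L\chi$, and

$$
\mathcal R^2\le\sum_i\int_{I_i}\|V_t-Qv_i(X_i)\|^2dt\le2\operatorname{Err}(u,v)+2TL^2\chi^2 .
$$

Theorem 1 completes the proof. ∎

## 7. Proof of Theorem 4

We combine the Picard iteration of [BD] with the device of freezing Monte Carlo samples, used for example in [GoS, NNW]. Since $S\ge2$, powers $S^C$ absorb constants.

Put $\theta_i^*=(\bar u_i,Jv_i)$. By (11), its coordinates are bounded by $c(x)=C(m+|x|_1)$, where $|x|_1$ is the $\ell^1$ norm. Let $\theta=(\theta_i)$ be any family of networks $\mathbb R^q\to\mathbb R^{1+p}$, of size at most $s\geq1$, whose coordinates obey the same bound.

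**One Picard step.** Let $X^{i,x}$ be the Euler chain started from $x$ at step $i$. Set

$$
\begin{gathered}
\Psi_i(x)=g(X_N^{i,x})+h\sum_{i\le l<N}\bar f\big(t_l,X_l^{i,x},\theta_l(X_l^{i,x})\big),\\
\Xi_i(x)=\Psi_{i+1}(x+\Delta_i(x)),\qquad y_i'(x)=\mathbb E\,\Xi_i(x),\qquad w_i'(x)=P_i\Xi_i(x).
\end{gathered}
$$

With $\theta^*$ in place of $\theta$, backward induction gives $\mathbb E\Psi_i=u_i$, so that $(y',w')=(\bar u,v)$.

Take $d_N=0$ and $d_l=h\bar f(t_l,X_l,\theta_l(X_l))-h\bar f(t_l,X_l,\theta_l^*(X_l))$. Then

$$
(y_i'-\bar u_i)(X_i)=\mathbb E_iD_i,\qquad (w_i'-v_i)(X_i)=P_iD_i .
$$

Write $\|\theta\|_\lambda^2=\sum_i\omega_i\|\theta_i(X_i)\|^2$. For large $\lambda=\lambda(K,T)$, Lemma 5 and Cauchy–Schwarz give

$$
\|(y',w')-(\bar u,v)\|_\lambda\le\tfrac12\|\theta-\theta^*\|_\lambda,\qquad
\max_i\|(y_i'-\bar u_i)(X_i)\|\le C\|\theta-\theta^*\|_\lambda.\tag{19}
$$

**Sampling.** By the definition of $P_i$ and by (9), the random vector

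$$
\Big(\Xi_i(x),\ \ \Xi_i(x)\frac{(M_i(\phi_k))_{k\le p}}h,\ \ \Xi_i(x)\frac{W_{t_{i+1}}-W_{t_i}}h,\ \ \Psi_{i+1}\big(x+\Delta_i(x)+\beta(x,\cdot)\big)-\Xi_i(x)\Big)
$$

has mean $(y_i'(x),Jw_i'(x),w_i'(x))$ in $\mathbb R\times\mathbb R^p\times H$.

Its second moment is at most $S^C(m+|x|)^2$. Indeed, $\|\Psi_{i+1}(x)\|\le S^C(m+|x|)$, the random function $\Psi_{i+1}$ is independent of $\mathcal F_{t_{i+1}}$, and $h^{-1}+\nu(E)\le S^C$. In addition, for a unit vector $\phi\in H$, the fourth-moment formula for Wiener–Poisson integrals gives

$$
\mathbb E\big[|\Delta_i(x)|^2M_i(\phi)^2\big]\le Ch\Big(\|\Delta_i(x)\|^2+\sup_e|\beta(x,e)|^2\Big)\le C(m+|x|)^2 .
$$

For a fixed realisation of the noise with $n$ jumps, each Euler map is a network. The vector above is then a network in $(x,e)$ of size at most $S^C(1+n)s$.

Average $\lceil S^{C'}\rceil$ independent copies, with $C'=C'(K,T)$ large. The expected squared sampling error, measured in $L^2$ of the law of $X_i$ and summed over $i$, is then at most $m^2h$. The expected total number of jumps is at most $S^C$. By Markov's inequality, some realisation makes both quantities at most three times these bounds. Fix it. This gives networks of size at most $S^Cs$ that approximate $(y',Jw',w')$ with total squared error at most $3m^2h$.

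**Iteration.** Clip the coordinates approximating $(y',Jw')$ to $[-c(x),c(x)]$. This uses at most $S^C$ further gates and does not increase the distance to $\theta^*$. We obtain a family $\theta^+$ of size at most $S^Cs$, with the required coordinate bound, such that

$$
\|\theta^+-\theta^*\|_\lambda\le\tfrac12\|\theta-\theta^*\|_\lambda+Cm\sqrt h .
$$

Start from $\theta=0$, which is at distance at most $Cm$ from $\theta^*$. After $\lceil\log_2N\rceil$ iterations, $\|\theta-\theta^*\|_\lambda\le Cm\sqrt h$.

Perform one more Picard and sampling step, and let $(y,(z,\mathcal U))$ be the resulting approximation of $(y',w')$. These networks have size at most $S^{C\log N}$. The error bound follows from (19), the estimate $\|(u_i-\bar u_i)(X_i)\|\le Cmh$, and Theorem 1. ∎
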